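\documentclass[12pt]{amsart}
\usepackage{amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Example}[Thm]{Example}

\newcommand{\oC}{\mathbb{C}}
\newcommand{\oZ}{\mathbb{Z}}
\newcommand{\oP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\Vor}{\operatorname{Vor}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}

\begin{document}

\title[Coinvariants for lattice VOAs of higher rank]
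{Coinvariants for Lattice VOAs of Higher Rank\\ and Series-Parallel Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For lattice vertex operator algebras of any rank we consider coinvariants
attached to zonotopes of series-parallel graphs. We prove that their dimension
does not change when the marked points collide, and we compute their characters.
The graph with one edge gives the theorem of Feigin, Loktev and Tipunin. For the
canonical coinvariants our result covers all even lattices of rank two and all
root lattices $A_n$. We also show that the dimension does jump for a lattice of
rank five whose Voronoi cell is a zonotope.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the behaviour of conformal blocks of lattice vertex
operator algebras (VOAs) when marked points come together.

Let $V$ be a rational VOA and $\va=(a_1,\dots,a_k)\in\oC^k$. Put
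$F(z)=\prod_s(z-a_s)$, and let $O(\va)$ be the span of the operators
\begin{equation}\label{eq:O}
 \operatorname{Res}_z\, z^mF(z)^{\wt u}\,Y(u,z),\qquad
 u\in V\ \text{homogeneous},\quad m\ge0 .
\end{equation}
For an affine VOA this corresponds to the subalgebra
$\mathfrak g\otimes F(t)\oC[t]$. When the points are distinct, the
$O(\va)$-coinvariants are made of spaces of conformal blocks on the sphere,
tensored with the top levels of the inserted modules (see \cite{N,FLT}). Their
dimension is then computed in the Verlinde algebra. The definition still makes
sense when the points coincide, and there the dimension can only grow. The
question is whether it does.

It does not grow for $\widehat{sl}_2$ \cite{FKLMM}, and it does for
$\widehat{E}_8$. Feigin, Loktev and Tipunin \cite{FLT} proved that it does not
grow for lattices of rank one. They treated a larger family of subalgebras, with
a segment attached to each point, and found that the characters are sums of
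$q$-supernomial coefficients.

In higher rank the earlier positive results known to us are for two points. For
$k=2$ and the vacuum module, the question is whether Zhu's algebra and the
$C_2$-algebra have equal dimensions. Gaberdiel and Gannon \cite{GG} found that
they do for root lattices other than $E_8$, and gave lattices for which they do
not. Affine VOAs of types $A$ and $C$ are treated in \cite{FFL,FL}, and
classically free VOAs in \cite{SZ}. For a lattice and $k=2$, the limit of the
spaces of conformal blocks is the harmonic space of a set of lattice points
\cite{RR}. Such spaces are known for unimodular zonotopes \cite{PSS,CP} and for
alcoved polytopes \cite{KMT}. Related freeness results for arc spaces of some
toric varieties are in \cite{DFMM}.

Here we allow any rank and any number of points. We replace the segments of
\cite{FLT} by zonotopes of a series-parallel graph, that is, of a graph with no
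$K_4$ minor. Every positive definite integral lattice carries such data. We
prove that the dimension obeys the Verlinde rule for all $\va$
(Theorem~\ref{th:dim}) and find the character (Theorem~\ref{th:char}). The graph
with one edge gives the setting of \cite{FLT}.

When the zonotope is the Voronoi cell, we obtain the answer for $O(\va)$ itself
(Theorem~\ref{th:can}). This applies to every even lattice of rank two, to four
of the five combinatorial types in rank three, and to $\widehat{sl}_{n+1}$ at
level one for every $n$. The statement cannot be extended to all lattices, or
even to all lattices whose Voronoi cell is a zonotope
(Proposition~\ref{prop:R10}). We do not settle the fifth type in rank three,
whose graph is $K_4$.

As in \cite{FLT}, the lower bound for the dimension comes from deformation. Our
upper bound is geometric. To each edge of the graph we attach a tower of
$\oP^1$-bundles. These towers were related to fusion products for $sl_2$ in
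\cite{FF}, and their divisors $\Delta_s$ appear in \cite{CK}. To each triangle we
attach $k$ equations, whose codimension we estimate in the manner of
Musta\c t\u a's work on jet schemes \cite{M}. A vanishing lemma and duality then
produce a Cohen--Macaulay sheaf without higher cohomology, and the invariants
turn out to be its sections.

Sec.~\ref{sec:voa} recalls lattice VOAs and introduces the graphs. In
Sec.~\ref{sec:coinv} we define the coinvariants and prove the lower bound.
Sec.~\ref{sec:geom} contains the upper bound, and Sec.~\ref{sec:comb} the
polynomials that enter the characters. The main results are collected in
Sec.~\ref{sec:main}, and the counterexamples in Sec.~\ref{sec:jump}.

We write $\qbin nm$ for the Gaussian binomial coefficient and
$n_+=\max(n,0)$. The standard basis of $\oZ^k$ is $\ve_1,\dots,\ve_k$. We put
$\ve_0=0$, $\one_K=\sum_{s\in K}\ve_s$ and $\one=(1,\dots,1)$. Rational functions
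of $z$ are expanded at $z=\infty$, and a series is called \emph{regular} if it
has no negative powers of $z$.

\section{Lattice VOAs and graphs}\label{sec:voa}

\subsection{}
Let $L$ be a positive definite integral lattice of rank $d$, with dual lattice
$L^*$, and let $V_L$ be its vertex operator (super)algebra. The irreducible
modules are $M_\gamma=\bigoplus_{\mu\in\gamma}\cF_\mu$, where $\gamma\in L^*/L$
and $\cF_\mu$ is the Fock module of weight $\mu$. The Verlinde algebra is the
group ring of $L^*/L$.

We realize these modules in functions on arcs of the torus
$T=L\otimes\oC^\times$. Write an arc as
\[
 g(w)=g(0)\exp\sum_{n\ge1}p_nw^n,\qquad p_n\in L\otimes\oC ,
\]
and let $g^\mu$ be the scalar series given by a character $\mu\in L^*$. Then
$\cF_\mu$ is $g(0)^\mu$ times the polynomials in $p_1,p_2,\dots$. It is graded by
$\deg p_n=n$, and $L_0=(\mu,\mu)/2+\deg$. For $n>0$ the Heisenberg operator
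$h(n)$ differentiates in $p_n$ along $h$, and $h(-n)$ multiplies by $n(h,p_n)$.

Up to a nonzero constant on each $\cF_\mu$, the vertex operator of $\beta\in L$ is
\begin{equation}\label{eq:Y}
 Y(e^\beta,z)=g(z)^\beta A_\beta(z),\qquad
 (A_\beta(z)\varphi)(g)=\varphi\bigl(g(w)(z-w)^\beta\bigr).
\end{equation}
The coefficients of all the $A_\beta(z)$ commute, and
\[
 A_{\beta+\beta'}=A_\beta A_{\beta'},\qquad
 A_\beta^{-1}\partial A_\beta=\beta_+(z):=\sum_{n\ge0}\beta(n)z^{-n-1}.
\]

For a space $W$ of modes, put $M_\gamma[W]=M_\gamma^*/WM_\gamma^*$, where
$M_\gamma^*$ is the graded dual. The dual of $M_\gamma[W]$ consists of the
vectors in the completion of $M_\gamma$ that are killed by $W$. Our spaces $W$
are graded by $L$, so this dual splits into its weight components
$\Inv_\mu W\subset\widehat\cF_\mu$. We put $\Inv W=\bigoplus_\mu\Inv_\mu W$.

\subsection{}\label{ss:graphs}
Fix a \emph{superbase} of $L$: generators $b_0,\dots,b_d$ with $\sum b_p=0$. Let
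$G$ be a connected simple graph on $\{0,\dots,d\}$ with oriented edges. An edge
$e=(p\to r)$ defines $v_e\in L^*$ by $(v_e,\sum m_jb_j)=m_r-m_p$. A \emph{cut} is
a vector $\sum_{p\in I}b_p$, where $I$ is a nonempty proper set of vertices. If
$\beta$ is a cut, then so is $-\beta$, and $(v_e,\beta)\in\{0,\pm1\}$.

Given integers $i_e\ge0$, consider the zonotope $Z=\sum_ei_e[0,v_e]$. The function
\[
 N(\beta)=-\min_{\mu\in Z}(\mu,\beta)=\sum_ei_e\bigl(-(v_e,\beta)\bigr)_+
\]
is linear on each cone obtained by ordering the $m_j$. These cones are generated
by cuts, so
\begin{equation}\label{eq:Z}
 Z=\{\mu:\ (\mu,\beta)\ge-N(\beta)\ \text{for all cuts }\beta\}.
\end{equation}
Reversing an edge translates $Z$ by an element of $L^*$.

The graph is a union of blocks, which are its bridges and its maximal
$2$-connected subgraphs. The lattice $L^*$ is the direct sum of the sublattices
spanned by the edges of the blocks. Accordingly $T$ and $Z$ are products over
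the blocks. A cut of a block extends to a cut of $G$ that vanishes on the edges
of all other blocks.

A \emph{$2$-tree} is built from one edge by repeating the following step. Choose
an edge $e=(p\to r)$, and add a new vertex $t$ together with edges $e'=(p\to t)$
and $e''=(t\to r)$. We call $\tau=(e,e',e'')$ a \emph{triangle} with \emph{base}
$e$, and put $v_\tau=v_e=v_{e'}+v_{e''}$. A $2$-tree with $d+1$ vertices has
$2d-1$ edges and $d-1$ triangles. Every series-parallel graph can be completed to
a $2$-tree by adding edges \cite[Proposition~7.3.1]{D}.

\subsection{}
A superbase is \emph{obtuse} if $(b_p,b_r)\le0$ for all $p\ne r$. Its
\emph{graph} has an edge $e$ between $p$ and $r$ whenever $c_e=-(b_p,b_r)$ is
positive. Then
\[
 (\beta,\beta)=\sum_ec_e(v_e,\beta)^2 ,
\]
and in particular the graph is connected. Every lattice of rank at most three
has an obtuse superbase \cite{CS}.

The Voronoi cell is
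\[
 \Vor=\{\mu:\ (\mu,\beta)\ge-(\beta,\beta)/2\ \text{for all }\beta\in L\}.
\]
The points of $\Vor\cap\gamma$ index a basis of the top level of $M_\gamma$. We
recall a standard description of the cell.

\begin{Lemma}\label{lem:vor}
Let $L$ be even, with an obtuse superbase. Then
$\lambda=-\frac12\sum c_ev_e$ lies in $L^*$, and $\Vor=\lambda+\sum c_e[0,v_e]$.
The minimum of a cut $\beta$ on $\Vor$ is $-(\beta,\beta)/2$.
\end{Lemma}
\begin{proof}
We have $\sum c_e(v_e,\beta)\equiv(\beta,\beta)\equiv0\pmod 2$, so
$\lambda\in L^*$. The minimum of $\beta$ on the zonotope is
$-\frac12\sum c_e|(v_e,\beta)|$. This is at least $-(\beta,\beta)/2$, with
equality for cuts. Now apply \eqref{eq:Z}.
\end{proof}

\section{Fused subalgebras and the lower bound}\label{sec:coinv}

\subsection{}\label{ss:data}
Let $G$ be series-parallel. It need not be related to the scalar product of $L$.
To the point $a_s$ we attach a polytope
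\[
 P_s=\lambda_s+\sum_ei_e^s\,[0,v_e],\qquad \lambda_s\in L^*,\quad
 i_e^s\in\oZ_{\ge0}.
\]
\emph{We assume that $i^s_e=i_e$ is independent of $s$, unless $e$ is a bridge.}

For a cut $\beta$ put
\[
 N_s(\beta)=-\min_{\mu\in P_s}(\mu,\beta),\qquad
 D_s(\beta)=N_s(\beta)+N_s(-\beta),
\]
and $F_\beta(z)=\prod_s(z-a_s)^{N_s(\beta)}$. Let $H^j_\beta(z)$ be the normally
ordered current $(\partial+\beta(z)+F'_\beta/F_\beta)^j\cdot1$. These currents
are the coefficients in the operator product expansion of $F_\beta Y(e^\beta)$
with $F_\beta^{-1}Y(e^{-\beta})$. We define $W(\va)$ as the span of the
coefficients of the negative powers of $z$ in
\[
 F_\beta(z)Y(e^\beta,z)\qquad\text{and}\qquad
 \prod_s(z-a_s)^{\min(j,D_s(\beta))}\,H^j_\beta(z),
\]
for all cuts $\beta$ and all $j\ge1$.

Suppose that $d=1$ and $i^s\le(\beta,\beta)$. Then these operators impose the
conditions of the fused subalgebras in \cite[Sec.~3]{FLT}. In general we impose
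the rank one conditions along every cut.

Put $f_\beta(z)=F_\beta(z)A_\beta(z)$.

\begin{Lemma}\label{lem:W}
A vector $\varphi\in\widehat\cF_\mu$ is killed by $W(\va)$ if and only if the series
\begin{gather}
 f_\beta(z)\varphi,\label{eq:W1}\\
 \prod_s(z-a_s)^{\min(j,D_s(\beta))}\,
 f_\beta(z)^{-1}\partial^jf_\beta(z)\,\varphi\label{eq:W2}
\end{gather}
are regular for all cuts $\beta$ and all $j\ge1$.
\end{Lemma}
\begin{proof}
The factor $E(z)=g(z)^\beta$ in \eqref{eq:Y} is an invertible power series. Its
$n$-th coefficient has degree $n$, so multiplication by $E^{\pm1}$ is well
defined and preserves regularity. This gives \eqref{eq:W1}. Next,
\[
 H_\beta^j=\sum_{m=0}^j\binom jm\,(E^{-1}\partial^{j-m}E)\,
 (f_\beta^{-1}\partial^mf_\beta).
\]
The exponents $\min(j,D_s(\beta))$ do not decrease with $j$, so \eqref{eq:W2}
follows by induction on $j$, in both directions.
\end{proof}

The space $O(\va)$ has a similar description. For $k=2$ and $\va=0$ it goes back
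to \cite[Sec.~III.3]{GG}.

\begin{Lemma}\label{lem:O}
Let $L$ be even. A vector $\varphi\in\widehat\cF_\mu$ is killed by $O(\va)$ if
and only if $F(z)\beta_+(z)\varphi$ and $F(z)^{(\beta,\beta)/2}A_\beta(z)\varphi$
are regular for all $\beta\in L$.
\end{Lemma}
\begin{proof}
For necessity take $u=\beta(-1)e^0$ and $u=e^\beta$ in \eqref{eq:O}.

Conversely, let $u=h_1(-n_1)\cdots h_r(-n_r)e^\beta$. By normal ordering,
$Y(u,z)$ is a sum of terms, each a power series times $A_\beta$ times some of the
$\partial^{n_j-1}(h_j)_+$. The series $F^{n}\partial^{n-1}h_+\varphi$ is regular,
because $Fh_+\varphi$ is. The operators $h_+$ and $A_\beta$ all commute, so each
of them preserves the conditions of the lemma. Hence $F^{\wt u}Y(u,z)\varphi$ is
regular.
\end{proof}

\subsection{}
The Verlinde rule predicts the dimension
\[
 \sN_\mu=\#\{(\mu_1,\dots,\mu_k):\ \mu_s\in P_s\cap L^*,\
 \mu_1+\dots+\mu_k=\mu\}.
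\]

\begin{Prop}\label{prop:lower}
For every $\va\in\oC^k$, the term of lowest degree of a vector in $\Inv_\mu W(\va)$
lies in $\Inv_\mu W(0)$, and
\[
 \dim\Inv_\mu W(0)\ge\dim\Inv_\mu W(\va)\ge\sN_\mu .
\]
For any even lattice, the same holds for $O(\va)$ with $P_s=\Vor$.
\end{Prop}
\begin{proof}
Each condition in Lemmas~\ref{lem:W} and~\ref{lem:O} is a finite sum of
homogeneous operators whose coefficients are polynomials in $\va$. The summand
that lowers the degree the most is the same condition at $\va=0$. This proves the
first assertion and the first inequality.

For a tuple $(\mu_s)$ counted by $\sN_\mu$, consider
\begin{equation}\label{eq:exp}
 \varphi=\prod_sg(a_s)^{\mu_s}
 =g(0)^\mu\exp\sum_{n\ge1}\Bigl(p_n,\sum_sa_s^n\mu_s\Bigr).
\end{equation}
Then $A_\beta(z)\varphi=\prod(z-a_s)^{(\beta,\mu_s)}\varphi$. So $f_\beta$
multiplies $\varphi$ by $\prod(z-a_s)^{m_s}$ with $0\le m_s\le D_s(\beta)$, and
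\eqref{eq:W1}, \eqref{eq:W2} are regular. If $\mu_s\in\Vor$, the conditions of
Lemma~\ref{lem:O} hold too. For distinct points the vectors \eqref{eq:exp} are
exponentials of distinct linear forms, and hence are linearly independent.

For arbitrary $\va$, choose a line $\va(\epsilon)$ through $\va=\va(0)$ whose
general point has distinct coordinates. In the $\oC(\epsilon)$-span of the
vectors \eqref{eq:exp}, take the series whose coefficients have no pole at
$\epsilon=0$. They form a free module of rank $\sN_\mu$ over the local ring at
$0$. The values of a basis at $\epsilon=0$ are linearly independent and satisfy
the conditions at $\va$.
\end{proof}

\section{Chains of submodules and the main inequality}\label{sec:geom}

\subsection{}\label{ss:B}
Let $R=\oC[[w]]$, and let $x,y$ be the coordinates on $R^2$. Denote by $B=B_k$
the variety of chains of $R$-submodules
\[
 R^2=\Lambda_0\supset\Lambda_1\supset\dots\supset\Lambda_k,\qquad
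 \dim\Lambda_{s-1}/\Lambda_s=1 .
\]
It is a tower of $\oP^1$-bundles: at step $s$ one chooses the line
$\ell_s=\Lambda_s/w\Lambda_{s-1}$ in the plane $U_s=\Lambda_{s-1}/w\Lambda_{s-1}$.
For $\nu\in\oZ^k$ put $\cO(\nu)=\bigotimes\ell_s^{-\nu_s}$.

Since $\bigwedge^2\Lambda_{s-1}=w^{s-1}\bigwedge^2R^2$, the bundle $\det U_s$ is
trivial. Therefore $\Lambda_{s-1}/\Lambda_s\cong\cO(\ve_s)$, the canonical bundle
is $\omega_B=\cO(-2\cdot\one)$, and there is an exact sequence
\begin{equation}\label{eq:U}
 0\to\cO(\ve_{s-1})\to U_s\to\cO(-\ve_{s-1})\to0 .
\end{equation}
The direct image of $\cO(n\ve_k)$ on $B_{k-1}$ is
\begin{equation}\label{eq:push}
 S^nU_k^*\ \ (n\ge0),\qquad 0\ \ (n=-1),\qquad
 S^{-n-2}U_k\otimes\det U_k[-1]\ \ (n\le-2).
\end{equation}
By \eqref{eq:U}, \eqref{eq:push} and induction on $k$,
\begin{equation}\label{eq:chi}
 \chi(B,\cO(\nu))=\prod_s(\nu_s+1).
\end{equation}

Let $\Gamma=\Gamma_k$ be the projective variety of all submodules of colength $k$
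in $R^2$, and let $\pi:B\to\Gamma$ send a chain to $\Lambda_k$. We call
$\Lambda\in\Gamma$ \emph{cyclic} if $\Lambda\not\subset wR^2$. In that case
$\Lambda=R\xi+w^kR^2$ for a primitive vector $\xi$. The map $\pi$ is surjective,
and it is an isomorphism over the cyclic submodules, which form the smooth
variety $\oP^1(R/w^k)$. In particular $\dim\Gamma_k=k$.

The bundle $\cO(\one)=\det(R^2/\Lambda_k)$ is the pull-back of the Pl\"ucker
bundle $\cO_\Gamma(1)$, so $\omega_B^{-1}$ is nef and big. If
$\nu_1\ge\dots\ge\nu_k\ge0$, then $\cO(\nu)$ is a product of the globally
generated bundles $\det(R^2/\Lambda_s)$. The Kawamata--Viehweg theorem gives
\begin{equation}\label{eq:nef}
 H^{>0}(B,\cO(\nu))=0\qquad\text{for }\nu_1\ge\dots\ge\nu_k\ge0 .
\end{equation}

The coordinates $x,y$ modulo $w$ define sections $x_s,y_s$ of $\cO(\ve_s)$. The
natural map $\ell_{s+1}\to\ell_s$ is a section $\delta_s$ of
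$\cO(\ve_{s+1}-\ve_s)$, and $x_{s+1}=\delta_sx_s$, $y_{s+1}=\delta_sy_s$. Its
divisor is
\[
 \Delta_s=\{\Lambda_{s+1}=w\Lambda_{s-1}\}.
\]
Omitting $\Lambda_s,\Lambda_{s+1}$ and dividing the later terms by $w$ identifies
$\Delta_s$ with the bundle $\oP(U_s)$ over $B_{k-2}$. On $\Delta_s$ we have
$\cO(\ve_{s+1})\cong\cO(-\ve_s)$. So in the sequence
\begin{equation}\label{eq:swap}
 0\to\cO(\nu+\ve_s-\ve_{s+1})\xrightarrow{\ \delta_s\ }\cO(\nu)
 \to\cO(\nu)|_{\Delta_s}\to0
\end{equation}
the last term has degree $\nu_s-\nu_{s+1}$ on the fibres of $\oP(U_s)$.

Put $J=(R/w^k)^\times$. We identify $g\in J$ with the chain
$\Lambda_s(g)=R(g,1)+w^sR^2$. This identifies $J$ with the open set
$\{x_ky_k\neq0\}$ of $B$. Its complement is the union of the irreducible divisors
$\{x_1=0\}$, $\{y_1=0\}$ and $\Delta_1,\dots,\Delta_{k-1}$.

\subsection{}
We need a bound on the cohomology of all line bundles on $B$. Fix an integer
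$c\ge0$. Let $|n|_c$ be the distance from $n$ to the interval $[c-1,c]$, and put
$\|\nu\|_c=\sum_s|\nu_s|_c$.

\begin{Lemma}\label{lem:van}
We have $H^i(B,\cO(\nu))=0$ for $i>\|\nu\|_c$.
\end{Lemma}
\begin{proof}
We use induction on $k$. Suppose that $\nu_s<\nu_{s+1}$ for some $s$, and put
$n=\nu_{s+1}-\nu_s$. We first bound the last term of \eqref{eq:swap}. For $n=1$
it has no cohomology. For $n\ge2$ its direct image on $B_{k-2}$ is
$S^{n-2}U_s\otimes\cO(\nu')[-1]$, where $\nu'$ is $\nu$ with the two entries
deleted. By \eqref{eq:U}, this bundle is filtered by the $\cO(\nu'+j\ve_{s-1})$
with $|j|\le n-2$. Since $|\nu_s|_c+|\nu_{s+1}|_c\ge n-1$, we have
\[
 \|\nu'+j\ve_{s-1}\|_c+1\le\|\nu\|_c .
\]
So the last term has no cohomology above degree $\|\nu\|_c$.

By convexity, $\|\nu+\ve_s-\ve_{s+1}\|_c\le\|\nu\|_c$. Hence it suffices to prove
the lemma for $\nu+\ve_s-\ve_{s+1}$. This replacement decreases $\sum s\nu_s$ and
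keeps all entries between $\min\nu$ and $\max\nu$. After finitely many steps we
may therefore assume $\nu_1\ge\dots\ge\nu_k$.

If $\nu_k\ge0$, apply \eqref{eq:nef}. If $\nu_k=-1$, there is no cohomology. If
$\nu_k\le-2$, push forward to $B_{k-1}$ by \eqref{eq:push} and argue as above,
using $|\nu_k|_c\ge-\nu_k-1$.
\end{proof}

\subsection{}\label{ss:bridge}
We now bound $\Inv W(0)$. Multiplication by $g(0)^{\sum\lambda_s}$ reduces us to
the case $\lambda_s=0$. The conditions are homogeneous, so it is enough to
consider polynomial vectors $\varphi$. Condition \eqref{eq:W2} with $j=1$ gives
$\beta(n)\varphi=0$ for $n\ge k$. Thus $\varphi$ is a function on $T(R/w^k)$.

The conditions for the cuts of one block involve only the corresponding factor
of $T$. So $\Inv W(0)$ lies in the tensor product of the analogous spaces for the
blocks, and we can treat each block separately.

We will use the following remark twice. Suppose that a rational section of a
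line bundle on a smooth variety has a pole along a prime divisor. Then it has a
pole along every arc that passes through a general point of the divisor and is
not contained in it.

We begin with a bridge. Order the points so that $i^1\ge\dots\ge i^k$.

\begin{Prop}\label{prop:bridge}
For a bridge, $\varphi\mapsto\varphi\prod_sy_s^{i^s}$ embeds $\Inv W(0)$ into
$H^0(B,\cO(i^1,\dots,i^k))$. The latter space has dimension $\prod(i^s+1)$.
\end{Prop}
\begin{proof}
Let $(v_e,\beta)=1$ and $n=\sum i^s$, so that $f_\beta=A_\beta$ and
$f_{-\beta}=z^nA_{-\beta}$. Let $u\in J$. As $z\to0$, the arcs $u(z-w)$ and
$u/(z-w)$ tend to general points of $\{x_1=0\}$ and $\{y_1=0\}$ respectively. By
\eqref{eq:W1}, $\varphi$ has no pole on the first arc. On the second it has a
pole of order at most $n$, and there all the $y_s$ vanish at $z=0$.

For the divisor $\Delta_\sigma$, take a general $\kappa\in\oC$ and the arc
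\[
 g=u\,\frac{z+\kappa z^\sigma-w}{z-w}
  =u\Bigl(1+\kappa\sum_{m\ge0}z^{\sigma-1-m}w^m\Bigr).
\]
For $s\le\sigma$ the limit of $\Lambda_s(g)$ is
$\Lambda_s(u(1+\kappa w^{\sigma-1}))$. The coefficient of $w^\sigma$ in $g$ is
unbounded, so the limit chain lies in $\Delta_\sigma$. All its terms contain
$w(u,1)$, so for $s>\sigma$ they equal $w\Lambda_{s-2}(u)$. These limits are
dense in $\Delta_\sigma$.

The series $\Psi(z_1,z)=f_\beta(z_1)f_{-\beta}(z)\varphi$ is a polynomial. By
\eqref{eq:W2}, its $j$-th derivative in $z_1$ at $z_1=z$ is divisible by
$z^{\sum_s(i^s-j)_+}$. Hence the order in $z$ of
$\varphi(g)=z^{-n}\Psi(z+\kappa z^\sigma,z)(u)$ is at least
\[
 -n+\min_j\Bigl(\sigma j+\sum_s(i^s-j)_+\Bigr)\ge-\sum_{s>\sigma}i^s .
\]
The sections $y_s$ with $s>\sigma$ vanish on $\Delta_\sigma$ and cancel this
pole. So $\varphi\prod y_s^{i^s}$ is regular on $B$. The dimension is given by
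\eqref{eq:chi} and \eqref{eq:nef}.
\end{proof}

\subsection{}
Until Proposition~\ref{prop:block} we consider a $2$-connected block, and $d$,
$T$, $Z$ refer to this block. Complete it to a $2$-tree with edge set $E$, putting
$i_e=0$ on the added edges. This changes neither the cuts nor $Z$.

For a triangle, the relation $g^{v_e}=g^{v_{e'}}g^{v_{e''}}$ is expressed by the
trilinear form
\[
 \theta=x\,y'y''-y\,x'x''
\]
on three copies of $R^2$. Define closed subschemes
$B^3=\Theta_0\supset\Theta_1\supset\dots\supset\Theta_k=\Theta$ as follows. On
$\Theta_{s-1}$, the form $\theta$ takes values in $w^{s-1}R$ on
$\Lambda_{s-1}\times\Lambda'_{s-1}\times\Lambda''_{s-1}$. So $w^{1-s}\theta$
modulo $w$, restricted to $\ell_s\times\ell_s'\times\ell_s''$, is a section
$\theta_s$ of $\cO(\ve_s)^{\boxtimes3}$ on $\Theta_{s-1}$. Let $\Theta_s$ be its
zero scheme. On $\Theta_s$ the form takes values in $w^sR$ on
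$\Lambda_s\times\Lambda'_s\times\Lambda''_s$, so the construction can continue.

\begin{Lemma}\label{lem:reg}
The scheme $\Theta_s$ has pure codimension $s$ in $B^3$. Hence $\theta_s$ is not
a zero divisor on $\Theta_{s-1}$.
\end{Lemma}
\begin{proof}
For a point of $B^3$, let $w^{m_s}R$ be the ideal generated by
$\theta(\Lambda_s,\Lambda'_s,\Lambda''_s)$. Fix the first $s-1$ steps of the
three chains. Then $w^{-m_{s-1}}\theta$ modulo $w$ is a nonzero trilinear form on
$U_s\times U'_s\times U''_s$.

The module $\Lambda_s$ has a basis $\xi,w\eta$, where $\xi,\eta$ is a basis of
$\Lambda_{s-1}$ and $\xi$ spans $\ell_s$. The same holds for the other two chains.
So $m_s-m_{s-1}\ge j$ forces the form to have multiplicity at least $j$ at the
point $(\ell_s,\ell'_s,\ell''_s)\in(\oP^1)^3$.

Such points form a set of codimension at least $j$. Indeed, the divisor of a
trilinear form is reduced, which settles $j\le2$. A form with a triple point is a
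product of three linear forms and has only one such point. Higher multiplicities
do not occur.

Summing over the steps, we see that $\{m_s\ge s\}$ has codimension at least $s$.
This set contains $\Theta_s$, which is locally defined by $s$ equations.
\end{proof}

On $B^E$, form the derived tensor product over all triangles
\[
 \cK=\bigotimes_\tau^{\mathbf L}\mathrm{pr}_\tau^*\,\cO_\Theta ,
\]
where $\mathrm{pr}_\tau:B^E\to B^3$ is the projection. By Lemma~\ref{lem:reg},
$\cO_{\Theta_s}$ is the cone of the map $\theta_s$ from
$\cO_{\Theta_{s-1}}\otimes\cO(-\ve_s)^{\boxtimes3}$ to $\cO_{\Theta_{s-1}}$.
Therefore $\cK$ is an iterated extension of the objects
\begin{equation}\label{eq:pieces}
 \mathop{\boxtimes}_{e\in E}\cO\Bigl(-\sum_{\tau\ni e}\one_{K_\tau}\Bigr)
 \Bigl[\,\sum_\tau|K_\tau|\,\Bigr],
\end{equation}
one for each collection of subsets $K_\tau\subset\{1,\dots,k\}$. Let $t_e$ be the
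number of triangles containing $e$. Adjunction for the divisors $\theta_s$ gives
\begin{equation}\label{eq:Kdual}
 \cK^\vee\cong\cK\otimes\mathop{\boxtimes}_{e}\cO(t_e\one)\,[-k(d-1)].
\end{equation}

Let $\Pi=\pi^E:B^E\to\Gamma^E$, and put
\[
 \cG=\mathbf R\Pi_*\cK,\qquad \cL=\mathop{\boxtimes}_e\cO_\Gamma(i_e).
\]

\begin{Prop}\label{prop:conn}
For all $i_e\ge0$ we have $H^{>0}(\Gamma^E,\cG\otimes\cL)=0$. The complex $\cG$
has no cohomology sheaves in positive degrees.
\end{Prop}
\begin{proof}
Consider a piece \eqref{eq:pieces} tensored with $\Pi^*\cL$. Its factor on the
edge $e$ is $\cO(\nu_e)$, where $\nu_e=i_e\one-\sum_{\tau\ni e}\one_{K_\tau}$.
Among the triangles containing $e$, at most one does not have $e$ as its base.
Hence
\[
 \|\nu_e\|_{i_e}\le\sum_{\tau\text{ with base }e}|K_\tau| .
\]
By Lemma~\ref{lem:van} and the K\"unneth formula, the product of the $\cO(\nu_e)$
has no cohomology above degree $\sum_\tau|K_\tau|$. This is exactly the shift in
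\eqref{eq:pieces}, so the first claim follows. For the second, take all $i_e$
large and use Serre's theorem.
\end{proof}

\subsection{}
The complex $\cG$ is supported on the closed set
\[
 X=\{(\Lambda_e)\in\Gamma^E:\
 \theta(\Lambda_e,\Lambda_{e'},\Lambda_{e''})\subset w^kR\
 \text{ for all triangles}\}.
\]
We now describe $X$ up to codimension two. For $u\in J$, let $\Lambda^0(u)$,
$\Lambda^1(u)$, $\Lambda^{-1}(u)$ be the cyclic submodules with generators
$(u,1)$, $(wu,1)$, $(u,w)$ respectively.

These exhaust $\Gamma$ up to a set of dimension at most $k-2$. Indeed, any other
submodule lies in $wR^2$, in $w^2R\oplus R$ or in $R\oplus w^2R$, and each of
these conditions defines a copy of $\Gamma_{k-2}$.

For $\Lambda\in\Gamma$ put
$\Phi(\Lambda)=\{(\Lambda',\Lambda'')\in\Gamma^2:
\theta(\Lambda,\Lambda',\Lambda'')\subset w^kR\}$.

\begin{Lemma}\label{lem:fibre}
\begin{enumerate}
\item[(i)] We have $\dim\Phi(\Lambda)\le k$ for every $\Lambda$.
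\item[(ii)] Outside a set of dimension at most $k-2$, the set $\Phi(\Lambda^0(u))$
consists of the pairs $(\Lambda^\varepsilon(u'),\Lambda^{-\varepsilon}(u''))$ with
$u'u''=u$ and $\varepsilon\in\{0,\pm1\}$.
\item[(iii)] Let $\varepsilon=\pm1$. Outside a set of dimension at most $k-1$, the
set $\Phi(\Lambda^\varepsilon(u))$ consists of the pairs
$(\Lambda^\varepsilon(u'),\Lambda^0(u''))$ and
$(\Lambda^0(u'),\Lambda^\varepsilon(u''))$ with $u'u''=u$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Exchanging $x$ and $y$ in all three factors only changes the sign of $\theta$. We
use this symmetry in (i) and (iii).

(i) Write $\Lambda=w^m(R\xi+w^{k-2m}R^2)$ with $\xi$ primitive. We may assume
$\xi=(x,1)$. For a point of $\Phi(\Lambda)$, we have on $\Lambda'\times\Lambda''$
\[
 x\,y'y''-x'x''\equiv0\pmod{w^{k-m}},\qquad y'y''\equiv0\pmod{w^m}.
\]
Rescale the coordinate $x'$ by a parameter tending to $0$. The limit of
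$\Phi(\Lambda)$ has the same dimension, and it satisfies
\[
 x'x''\equiv0\pmod{w^{k-m}},\qquad y'y''\equiv0\pmod{w^m}.
\]
So for a point of the limit, $\Lambda'\subset w^{n_1}R\oplus w^{n_2}R$ and
$\Lambda''\subset w^{n_3}R\oplus w^{n_4}R$ with $n_1+n_2+n_3+n_4\ge k$. Such pairs
form $\Gamma_{k-n_1-n_2}\times\Gamma_{k-n_3-n_4}$, which has dimension at most $k$.

(ii) The bilinear form $u\,y'y''-x'x''$ is nondegenerate on $(R/w^k)^2$. So
$\Lambda'$ is arbitrary and $\Lambda''$ is its annihilator. The annihilator of
$\Lambda^\varepsilon(u')$ is $\Lambda^{-\varepsilon}(u/u')$.

(iii) We may assume $\varepsilon=1$, so that the form is $wu\,y'y''-x'x''$. It
vanishes modulo $w$ only if $x'(\Lambda')\subset wR$ or $x''(\Lambda'')\subset wR$.

In the first case $\Lambda'$ has colength $k-1$ in $wR\oplus R$. Divided by $w$,
the form becomes a nondegenerate pairing of $wR\oplus R$ with $R^2$ modulo
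$w^{k-1}$. Then $\Lambda''$ is any submodule of colength one in the annihilator of
$\Lambda'$. These pairs form a $\oP^1$-bundle over $\Gamma_{k-1}$, which is
irreducible of dimension $k$. It contains the $k$-dimensional family
$(\Lambda^1(u/u''),\Lambda^0(u''))$. The second case is symmetric.
\end{proof}

For $\beta$ a cut or zero, put
\[
 X_\beta=\bigl\{\bigl(\Lambda^{(v_e,\beta)}(u^{v_e})\bigr)_{e\in E}:\
 u\in T(R/w^k)\bigr\}\subset X .
\]
The set $X_0\cong T(R/w^k)$ is open in $X$ and has dimension $kd$. If
$\beta\neq0$, multiplying $u$ by $(1+\kappa w^{k-1})^\beta$ does not move the
point. So $\dim X_\beta\le kd-1$ for every cut.

\begin{Prop}\label{prop:X}
The complement in $X$ of the union of all the $X_\beta$ has dimension at most
$kd-2$. Near each point of this union, $\cG$ is the structure sheaf of a smooth
variety of dimension $kd$.
\end{Prop}
\begin{proof}
For a single edge, $X=\Gamma$ and the first claim was shown above. Now add a
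triangle, and consider the projection $X\to X'$ that forgets the two new edges.
By Lemma~\ref{lem:fibre}(i), the preimage of the exceptional set of $X'$ has
dimension at most $kd-2$.

Over $X'_0$ apply Lemma~\ref{lem:fibre}(ii). It gives $X_0$ and the sets $X_\beta$
for the two cuts that separate the new vertex from the others.

Over $X'_\beta$ with $\beta\ne0$, we may discard a set of dimension $k-1$ in each
fibre. By parts (ii) and (iii), what remains are the sets $X_{\tilde\beta}$, where
the cut $\tilde\beta$ extends $\beta$ by putting the new vertex on the same side
as one of its two neighbours. This proves the first claim.

At a point of $X_\beta$ all the submodules are cyclic, so $\Pi$ is an isomorphism
nearby. In the charts $(g,1)$ and $(1,g^{-1})$ of $\oP^1(R/w^k)$, the scheme
$\Theta$ is defined by $\theta\equiv0\pmod{w^k}$. The pair
$((v_{e'},\beta),(v_{e''},\beta))$ is one of $(0,0)$, $(\pm1,0)$, $(0,\pm1)$,
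$(\pm1,\mp1)$. In each case the equation $g=g'g''$ expresses the chart coordinate
of $e'$ or of $e''$ as a regular function of the other two. Adding the triangles
one at a time, we see that the schemes $\mathrm{pr}_\tau^{-1}\Theta$ are smooth
at this point and meet transversally.
\end{proof}

\begin{Prop}\label{prop:CM}
The complex $\cG$ is a Cohen--Macaulay sheaf whose support has pure dimension $kd$.
\end{Prop}
\begin{proof}
Let $\mathbb D$ denote Grothendieck duality on $\Gamma^E$. It commutes with
$\mathbf R\Pi_*$. By \eqref{eq:Kdual}, the formula for $\omega_B$ and the equality
$|E|=2d-1$, we get
\begin{equation}\label{eq:Gdual}
 \mathbb D\cG\cong\cG\otimes\mathop{\boxtimes}_e\cO_\Gamma(t_e-2)\,[kd].
\end{equation}
By Proposition~\ref{prop:conn}, $\cG$ lies in degrees $\le0$. By
Proposition~\ref{prop:X}, its cohomology sheaves have support of dimension at
most $kd$. Hence $\mathbb D\cG$ lies in degrees $\ge-kd$, and \eqref{eq:Gdual}
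shows that $\cG$ lies in degrees $\ge0$. So $\cG$ is a sheaf whose dual is
concentrated in degree $-kd$, which is the assertion.
\end{proof}

\begin{Prop}\label{prop:block}
For a $2$-connected block, $\varphi\mapsto\varphi\prod_e(y_1\cdots y_k)^{i_e}$
embeds $\Inv W(0)$ into $H^0(\Gamma^E,\cG\otimes\cL)$. The dimension of the latter
space equals $\chi(B^E,\cK\otimes\Pi^*\cL)$ and is at most $|Z\cap L^*|^k$.
\end{Prop}
\begin{proof}
Let $X^\circ$ be obtained from $X$ by removing the closure of the exceptional set
of Proposition~\ref{prop:X}. It is smooth and contains $X_0$ as a dense open
subset. The formula in the statement defines a section of $\cL$ on $X_0$.

Let $\beta$ be a cut. As $z\to0$, the arcs $u(z-w)^\beta$ in $X_0$ reach every
point of $X_\beta$. On an edge with $(v_e,\beta)=-1$ the submodule is generated by
$(u^{v_e},z-w)$, so each $y_s$ vanishes to order one. On the other edges the $y_s$
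do not vanish. Thus $\prod_e(y_1\cdots y_k)^{i_e}$ vanishes to order exactly
$kN(\beta)$. By \eqref{eq:W1}, the pole of $\varphi$ along the arc has order at
most $kN(\beta)$.

So the section is regular on $X^\circ$. Since $\cG$ is Cohen--Macaulay and
$X\setminus X^\circ$ has codimension at least two, the section extends to a global
section of $\cG\otimes\cL$.

By Propositions~\ref{prop:conn} and~\ref{prop:CM}, the sheaf $\cG\otimes\cL$ has
only $H^0$. So this space has dimension $\chi_k=\chi(B^E,\cK\otimes\Pi^*\cL)$.
When we compute $\chi_k$ from \eqref{eq:pieces} and \eqref{eq:chi}, the sum
factors over $s$. Hence $\chi_k=\chi_1^k$.

It remains to bound $\chi_1$. For $k=1$, restriction to $X_0=T$ identifies $H^0$
with a $T$-stable space of Laurent polynomials. If the character $\mu$ belongs to
this space, regularity along the arcs above gives $(\mu,\beta)\ge-N(\beta)$ for
all cuts. By \eqref{eq:Z}, $\mu\in Z$. So $\chi_1\le|Z\cap L^*|$.
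\end{proof}

Multiplying the bounds of Propositions~\ref{prop:bridge} and~\ref{prop:block} over
the blocks of $G$, we obtain the \emph{main inequality}
\begin{equation}\label{eq:main}
 \dim\Inv W(0)\le\prod_{s=1}^k|P_s\cap L^*|=\sum_\mu\sN_\mu .
\end{equation}

\section{Euler characteristics and $q$-supernomial coefficients}\label{sec:comb}

\subsection{}
The group $\oC^\times\times\oC^\times$ acts on $B$ by scaling $x$ and scaling $w$.
We fix conventions so that the coefficient of $w^n$ in $x$ has weight $tq^n$, and
the coefficient of $w^n$ in $y$ has weight $q^n$. Then the sections $y_s$ and
$\delta_s$ are invariant. Let $S_\nu(t)=S_\nu(t,q)$ be the equivariant Euler
characteristic of $\cO(\nu)$.

The bundle $\det U_k^*$ is trivial of weight $tq^{k-1}$. So \eqref{eq:U} gives
\[
 [U_k^*]=[\cO(\ve_{k-1})]+tq^{k-1}[\cO(-\ve_{k-1})],
\]
and \eqref{eq:push} gives
\begin{equation}\label{eq:S}
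 S_\nu=\sum_{j=0}^{\nu_k}(tq^{k-1})^j\,
 S_{(\nu_1,\dots,\nu_{k-2},\,\nu_{k-1}+\nu_k-2j)} .
\end{equation}
Here $\sum_{j=0}^n$ means $-\sum_{j=n+1}^{-1}$ when $n<0$, and for $k=1$ the last
factor is $1$. This recursion determines all the $S_\nu$. By \eqref{eq:swap},
\begin{equation}\label{eq:sort}
 S_\nu=S_{\nu+\ve_s-\ve_{s+1}}\qquad\text{if }\nu_{s+1}=\nu_s+1 .
\end{equation}

\subsection{}
The $q$-supernomial coefficients of \cite{SW} are defined, for
$\mathbf m=(m_1,\dots,m_p)$, by
\begin{multline*}
 \binom{\mathbf m}{n}_{\!q}=\sum_{n_1+\dots+n_p=n}
 q^{\sum_{j=2}^pn_{j-1}(m_j+\dots+m_p-n_j)}\\
 \times\qbin{m_p}{n_p}\qbin{m_{p-1}+n_p}{n_{p-1}}\cdots\qbin{m_1+n_2}{n_1}.
\end{multline*}

\begin{Prop}\label{prop:super}
Let $\nu_1\ge\dots\ge\nu_k\ge0$, and let $m_j$ be the number of entries of $\nu$
equal to $j$. Then $S_\nu=\sum_n\binom{\mathbf m}{n}_q\,t^n$.
\end{Prop}
\begin{proof}
The divisor $\{x_1=0\}$ is the variety $B_{k-1}$ built on the module $wR\oplus R$.
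Restriction to it gives
\[
 S_\nu(t)=t\,S_{\nu-\ve_1}(t)+S_{(\nu_2,\dots,\nu_k)}(qt).
\]
By \eqref{eq:sort}, the entries of $\nu-\ve_1$ may be put in decreasing order. By
\eqref{eq:S}, final zeros may be dropped. We obtain the recurrence that
determines the $q$-supernomial coefficients \cite[Sec.~5.3]{FLT}: if $p$ is the
largest entry of $\nu$, then
\[
 \binom{\mathbf m}{n}_{\!q}=\binom{\mathbf m-\ve_p+\ve_{p-1}}{n-1}_{\!q}
 +q^n\binom{\mathbf m-\ve_p}{n}_{\!q}.\qedhere
\]
\end{proof}

\section{Dimensions and characters of the coinvariants}\label{sec:main}

\subsection{}
Let $L$ be any positive definite integral lattice, and let the series-parallel
graph $G$ and the polytopes $P_1,\dots,P_k$ be as in Sec.~\ref{ss:data}.

\begin{Thm}\label{th:dim}
For every $\va\in\oC^k$ and every $\mu\in L^*$ we have
$\dim\Inv_\mu W(\va)=\sN_\mu$. Thus $\dim M_\gamma[W(\va)]$ does not depend on
$\va$, and it equals the coefficient of $\gamma$ in the product
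\[
 \prod_{s=1}^k\ \sum_{\mu\in P_s\cap L^*}[\mu+L]
\]
in the Verlinde algebra.
\end{Thm}
\begin{proof}
Sum the inequalities of Proposition~\ref{prop:lower} over $\mu$ and compare with
\eqref{eq:main}. All of them must be equalities.
\end{proof}

By Proposition~\ref{prop:lower} and Theorem~\ref{th:dim}, the graded space
associated with the degree filtration of $\Inv W(\va)$ is $\Inv W(0)$. Let
$\operatorname{ch}(\zeta,q)$ be its character, in which a vector of weight $\mu$
and degree $n$ contributes $\zeta^\mu q^n$. To obtain the $L_0$-character of the
coinvariants of $M_\gamma$, keep the terms with $\mu\in\gamma$ and multiply each
by $q^{(\mu,\mu)/2}$.

\begin{Thm}\label{th:char}
We have $\operatorname{ch}=\zeta^{\lambda_1+\dots+\lambda_k}\prod_C\chi_C$, where
$C$ runs over the blocks of $G$ and the factors are as follows.
\begin{enumerate}
\item[(i)] If $C$ is a bridge $e$, with weights ordered as $i^1\ge\dots\ge i^k$,
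then $\chi_C=S_{(i^1,\dots,i^k)}(\zeta^{v_e})$.
\item[(ii)] If $C$ is $2$-connected, complete it to a $2$-tree by edges of weight
zero, oriented as in Sec.~\ref{ss:graphs}. Then
\[
 \chi_C=\sum_{(K_\tau)}\ \prod_\tau\prod_{s\in K_\tau}(-\zeta^{v_\tau}q^{s-1})\
 \prod_eS_{i_e\one-\sum_{\tau\ni e}\one_{K_\tau}}(\zeta^{v_e}),
\]
where each $K_\tau$ runs over the subsets of $\{1,\dots,k\}$.
\item[(iii)] If $C$ is a cycle with edges $0,\dots,n$, oriented so that
$v_0=v_1+\dots+v_n$, then
\[
 \chi_C=\sum_{j=0}^k(-\zeta^{v_0})^j\,q^{j(j-1)/2}\qbin kj\
 \prod_{e=0}^nS_{\nu(e,j)}(\zeta^{v_e}),
\]
where $\nu(e,j)$ has $k-j$ entries $i_e$ followed by $j$ entries $i_e-1$.
\end{enumerate}
\end{Thm}

By Proposition~\ref{prop:super}, formulas (i) and (iii) are written in terms of
$q$-supernomial coefficients. A factor whose last entry is $-1$ vanishes.

\begin{proof}
Since \eqref{eq:main} is an equality, $\Inv W(0)$ is the tensor product of the
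spaces for the blocks, and the embeddings of Propositions~\ref{prop:bridge}
and~\ref{prop:block} are isomorphisms. They respect weights and degrees, because
the $y_s$ are invariant. So $\chi_C$ is an equivariant Euler characteristic, which
gives (i). The equation $\theta_s$ of a triangle $\tau$ has weight
$\zeta^{v_\tau}q^{s-1}$, so \eqref{eq:pieces} gives (ii).

For (iii), triangulate the cycle starting from the edge $0$. Each chord has
weight zero, lies in two triangles, and is the base of one of them. By
\eqref{eq:S},
\[
 S_{-\one_K-\one_{K'}}(t)=
 \begin{cases}\prod_{s\in K}(-tq^{s-1})^{-1},&K=K',\\ 0,&K\ne K'.\end{cases}
\]
So in (ii) only the terms with all $K_\tau$ equal to one set $K$ survive. The
factor of each chord cancels the factor of the triangle based on it. By
\eqref{eq:sort}, $S_{i_e\one-\one_K}=S_{\nu(e,|K|)}$. Finally, the sum of
$\prod_{s\in K}q^{s-1}$ over the sets with $|K|=j$ is $q^{j(j-1)/2}\qbin kj$.
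\end{proof}

\subsection{}
We return to the space $O(\va)$ defined by \eqref{eq:O}.

\begin{Thm}\label{th:can}
Let $L$ be an even lattice with an obtuse superbase whose graph is
series-parallel. For every $k$, every $\va\in\oC^k$ and every $\gamma$,
\[
 \dim M_\gamma[O(\va)]=
 \#\{(\mu_1,\dots,\mu_k)\in(\Vor\cap L^*)^k:\ \mu_1+\dots+\mu_k\in\gamma\}.
\]
The character is given by Theorem~\ref{th:char}, with $i_e=c_e$ and
$\lambda_s=-\frac12\sum c_ev_e$.
\end{Thm}
\begin{proof}
By Lemma~\ref{lem:vor}, we may take $P_s=\Vor$ in Sec.~\ref{ss:data}. For a cut
$\beta$ we then have $F_\beta=F^{(\beta,\beta)/2}$ and $D_s(\beta)=(\beta,\beta)$.

Let $\varphi$ be killed by $O(\va)$. By Lemma~\ref{lem:O}, the series
\eqref{eq:W1} and $F\beta_+\varphi$ are regular. The operator
$f_\beta^{-1}\partial^jf_\beta$ is a differential polynomial of weight $j$ in
$F_\beta'/F_\beta+\beta_+$, so \eqref{eq:W2} is regular for $j\le(\beta,\beta)$.
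For larger $j$, the series \eqref{eq:W2} equals
$f_{-\beta}\,\partial^jf_\beta\,\varphi$, which is regular by \eqref{eq:W1}.

So $\Inv O(\va)\subset\Inv W(\va)$. By Proposition~\ref{prop:lower} and
Theorem~\ref{th:dim}, the two spaces coincide.
\end{proof}

\begin{Cor}\label{cor:list}
Theorem~\ref{th:can} applies to every even lattice of rank at most two, to every
even lattice of rank three whose Voronoi cell is not a truncated octahedron, and
to the root lattices $A_n$. For all lattices of that theorem, Zhu's algebra and
the $C_2$-algebra of $V_L$ have the same dimension.
\end{Cor}
\begin{proof}
In rank at most three an obtuse superbase exists, and its graph has at most four
vertices. The graph is $K_4$ exactly when the Voronoi cell is a truncated
octahedron \cite{CS}. For $A_n$, the simple roots and the lowest root form an
obtuse superbase. For $n\ge2$ its graph is a cycle with all $c_e=1$.

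For $k=2$ and $\va=0$, the coinvariants of the vacuum module are $V_L/C_2(V_L)$.
The number given by Theorem~\ref{th:can} is $\sum_\gamma|\Vor\cap\gamma|^2$, which
is the dimension of Zhu's algebra \cite[Sec.~II.2 and (3.4)]{GG}.
\end{proof}

\begin{Example}
Let $L=A_n$ with $n\ge2$, so that the $M_\gamma$ are the level one modules of
$\widehat{sl}_{n+1}$. Every cut is a sum of pairwise orthogonal roots. Hence a
vector killed by $sl_{n+1}\otimes F(t)\oC[t]$ satisfies \eqref{eq:W1} for all
cuts, and the proof of Theorem~\ref{th:can} shows that this Lie algebra has the
same invariants as $O(\va)$.

Let $\varepsilon_0,\dots,\varepsilon_n$ be the weights of the vector
representation. Summed over the $n+1$ modules, the character is
\[
 \operatorname{ch}=\sum_{j=0}^k(-1)^jq^{j(j-1)/2}\qbin kj\
 \prod_{e=0}^n\ \sum_{m=0}^{k-j}\qbin{k-j}{m}\zeta^{m\varepsilon_e},
\]
and the dimension is $(2^{n+1}-1)^k$. For $n=2$ and $k=3$, the coefficient of
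$\zeta^0$ is $1+2q+5q^2+8q^3+8q^4+5q^5+2q^6$.
\end{Example}

\section{Lattices for which the dimension jumps}\label{sec:jump}

In this section $L$ is even and $\sN_\mu$ is defined with $P_s=\Vor$.

\subsection{}
There is an elementary obstruction. If $\mu\in L^*\cap k\Vor$, then $g(0)^\mu$ is
killed by $O(0)$, by Lemma~\ref{lem:O}. So the Verlinde rule fails at $\va=0$
unless $\mu$ is a sum of $k$ points of $\Vor\cap L^*$. In particular, it fails for
some $k$ whenever $\Vor$ has a vertex outside $L^*$.

For example, $E_7$ passes the two-point test of \cite{GG} but fails for three
points. In Bourbaki's notation, $\mu=\omega_2+\omega_7$ lies in $E_7\cap3\Vor$ and
has norm $8$. The nonzero points of $\Vor\cap E_7^*$ have norm $3/2$ and lie
outside $E_7$. So a sum of three points of $\Vor\cap E_7^*$ that lies in $E_7$ has
at most two nonzero terms, and its norm is at most $6$.

\subsection{}
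This obstruction is not the only one. Let $L=\oZ^5\cup(\oZ+\frac12)^5$ as a
group, and put
\[
 v_{ij}(\beta)=\beta_i+\beta_j,\qquad
 (\beta,\beta)=8\sum_{i<j}v_{ij}(\beta)^2 .
\]
We identify $L^*$ with the integer vectors of even sum, paired with $L$ by the
dot product.

Any five linearly independent $v_{ij}$ form a basis of $L^*$: these ten vectors
represent the regular matroid $R_{10}$. So the primitive normals to the facets of
the zonotope $\sum[-4v_{ij},4v_{ij}]$ take the values $0,\pm1$ on the $v_{ij}$. As
in Lemma~\ref{lem:vor}, it follows that this zonotope is $\Vor$.

\begin{Prop}\label{prop:R10}
For this lattice and $k=2$, there is $\mu\in L^*$ with
$\dim\Inv_\mu O(0)>\sN_\mu$.
\end{Prop}
\begin{proof}
Put
\[
 m=(5,5,4,4,4)=v_{12}+\sum_{i<j}v_{ij},\qquad \mu=m-8\sum_{i<j}v_{ij}.
\]
Let $\eta_1,\dots,\eta_5$ be the coordinates of $p_1$, and let
\[
 f=\eta_1\eta_2\prod_{i<j}(\eta_i-\eta_j).
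\]
This polynomial has degree $12$.

We first show that $g(0)^\mu f$ is killed by $O(0)$. By Lemma~\ref{lem:O}, we must
check that for every $\beta\in L$ the degree of $f$ along the direction $\beta$ is
at most
\[
 (\beta,\beta)+(\mu,\beta)=8r+m\cdot\beta,\qquad\text{where }\
 r=\sum_{i<j}\bigl(v_{ij}(\beta)^2-v_{ij}(\beta)\bigr).
\]
We always have $m\cdot\beta\ge-r$. If $r>0$, then $r\ge2$, so the bound is at
least $14$.

If $r=0$ and $\beta\neq0$, then $\beta$ is a coordinate vector $\epsilon_i$, or
$\rho=(\frac12,\dots,\frac12)$, or $\rho-\epsilon_i$. The degrees of $f$ along
these directions are $m_i$, $2$ and $6$. The bounds are $m_i$, $11$ and $11-m_i$.
So the condition holds in all cases.

Next take $\va=(1,0)$. The lowest terms of the linear combinations of the vectors
\eqref{eq:exp} span a subspace of $\Inv_\mu O(0)$ of dimension $\sN_\mu$. It
suffices to show that these terms have degree at most $11$.

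If $\mu_1$ and $\mu-\mu_1$ lie in $\Vor$, then the $i$-th coordinate of $\mu_1$
lies between $-16$ and $m_i-16$. So, up to an invertible factor, a linear
combination is a polynomial $Q(t_1,\dots,t_5)$ in the coordinates of
$t=g(1)/g(0)$. It has degree at most $m_i$ in $t_i$, and $Q(-t)=Q(t)$. The degree
of its lowest term is the order $j$ of vanishing of $Q$ at $(1,\dots,1)$.

Substitute $t_i=(1+\alpha_is)/(1-\alpha_is)$ with general $\alpha_i$. We get a
nonzero rational function of $s$ with at most $\sum m_i=22$ poles. It vanishes to
order at least $j$ at both $s=0$ and $s=\infty$. Hence $j\le11$.
\end{proof}

\begin{Rem}
Our method stops at $K_4$. For that graph, the equations of three triangles with
a common vertex define a variety with two extra components, already for $k=1$.
We do not know whether Theorem~\ref{th:can} holds for $K_4$, or more generally for
all even lattices with an obtuse superbase. By Corollary~\ref{cor:list} and
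Proposition~\ref{prop:R10}, the least rank of an even lattice for which the
dimension can jump is $3$, $4$ or $5$.
\end{Rem}

\end{document}
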